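\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\cl}{\operatorname{class}}

\title{Three-Hop Spanners for Squares and Disks\\ \Large Almost Linear, but Not Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection graph of a set of objects in the plane has a vertex for each object and an edge for each intersecting pair. A \emph{$t$-hop spanner} of this graph is a spanning subgraph in which any two intersecting objects are joined by a path of at most $t$ edges.

Conroy and T\'oth (2022) asked whether disks of arbitrary radii, or rectangles, have $t$-hop spanners of linear size for some constant $t$. They ruled out $t=2$. For $t=3$ the known bounds were $\Omega(n)$ and $O(n\log n)$, even for squares.

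We settle the case $t=3$: there are sets of $n$ disks, and sets of $n$ axis-parallel squares, for which every $3$-hop spanner has $\Omega(n\alpha(n))$ edges, where $\alpha$ is the inverse Ackermann function. For squares and fat rectangles we prove a matching upper bound, so the worst-case size is $\Theta(n\alpha(n))$. For disks we reduce the upper bound to $O(n\log\log n)$.
\end{abstract}

\section{Introduction}
Intersection graphs of disks are a standard model for wireless networks whose devices have different ranges. Such a graph can have quadratically many edges, and one would like to discard most of them while keeping former neighbors a few hops apart.

A \emph{$t$-hop spanner} of a graph $G$ is a spanning subgraph $H$ that contains, for every edge $(u,v)$ of $G$, a path of at most $t$ edges between $u$ and $v$. The \emph{size} of $H$ is its number of edges. By a spanner for a set of objects we mean a spanner of their intersection graph. All objects are closed, and all squares and rectangles are axis-parallel. Rectangles are \emph{fat} if their aspect ratios are bounded by a constant. This paper studies the worst-case size of $3$-hop spanners for objects of arbitrary sizes.

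\subsection{Related Work}
Unit disks are well understood. Spanners of linear size were obtained with five hops by Catusse, Chepoi, and Vax\`es~\cite{CCV}, with three hops by Dumitrescu, Ghosh, and T\'oth~\cite{DGT}, and with two hops by Conroy and T\'oth~\cite{CT}.

For disks and squares of arbitrary sizes, Conroy and T\'oth showed that two hops may require $\Omega(n\log n/\log\log n)$ edges. They constructed spanners of size $O(n\log n)$ with two hops for fat rectangles and with three hops for fat convex bodies. They then asked whether some constant number of hops gives linear size for disks or for rectangles.

Chan and Huang~\cite{CH} obtained size $O(n\log n)$ with two hops for disks and with three hops for all rectangles. For string graphs and for fat objects they reached size $O(n\alpha_k(n))$, where $\alpha_k$ is the $k$th function of the inverse Ackermann hierarchy, but with a number of hops that is exponential in $k$. Bhore et al.~\cite{BCHST} treat higher dimensions and tabulate the known bounds. For disks and squares with three hops, these are $O(n\log n)$ and the trivial $\Omega(n)$.

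\subsection{Our Contribution}
We prove the following bounds on $3$-hop spanners for $n$ objects.
\begin{itemize}
\item For squares and fat rectangles, $O(n\alpha(n))$ edges suffice (Theorem~\ref{thm:squares}).
\item For disks, $O(n\log\log n)$ edges suffice (Theorem~\ref{thm:disks}).
\item For both squares and disks, $\Omega(n\alpha(n))$ edges may be necessary (Theorem~\ref{thm:lower}).
\end{itemize}
Thus three hops do not give linear size for either family in the question of Conroy and T\'oth, and the bound for squares is tight. For disks a gap remains between $n\alpha(n)$ and $n\log\log n$.

The upper bounds cut the objects into pieces along dyadic grids. If the pieces are ordered by size, then only linearly many pairs are the two largest pieces at some point. We combine this fact with the sampling method of Clarkson and Shor~\cite{CS}. Chan and Huang's construction for disks spends $O(n)$ edges at each of $O(\log n)$ levels of depth. We arrange the levels in a hierarchy of the kind used for range queries by Yao~\cite{Yao} and by Alon and Schieber~\cite{AS}, so that each piece of a square takes part in only $O(\alpha(n))$ levels. The lower bound is a charging argument on a graph defined by a binary hierarchy of the kind that Conroy and T\'oth used for two hops.

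\section{Preliminaries and Geometric Tools}
For integers $x\ge2$ let $A_0(x)=x+1$ and $A_{k+1}(x)=A_k^{(x)}(x)$, where the superscript denotes iteration. These functions are increasing in $k$ and $x$. We put $\alpha(n)=\min\{k\ge1: A_k(2)>n\}$. Logarithms are binary.

For the upper bounds we enlarge the objects slightly and then perturb them. This preserves the intersection graph and lets us assume that intersecting objects have common interior points, that all sizes are distinct, and that the objects are in general position with respect to each other and to the grids below.

A \emph{dyadic square} is a closed cell of the grid $2^i\mathbb Z^2$ for some integer $i$. Two dyadic squares are nested or have disjoint interiors. For points, $z\le z'$ denotes inequality in both coordinates.

Consider a finite family of compact sets, called \emph{pieces}, with a linear order called \emph{seniority}. Each piece $v$ lies in a specified dyadic square $Q_v$ and meets its interior. The \emph{front} of $v$ is $\Gamma_v=v\cap\overline{Q_v\setminus v}$. A piece $w$ \emph{spans} a dyadic square $Q$ if $Q\subseteq Q_w$ and $w$ meets $\inter Q$. An \emph{elder} of $v$ is a piece that is senior to $v$ and spans $Q_v$. A point is \emph{regular} if it is on the boundary of no $Q_v$. The family is a \emph{corner system} if the following hold.
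\begin{enumerate}
\item[(C1)] If $z\in v$, $z'\in Q_v$, and $z\le z'$, then $z'\in v$.
\item[(C2)] If $w$ is senior to $v$, then $Q_w$ is at least as large as $Q_v$.
\item[(C3)] Each nonempty front $\Gamma_v$ is a simple curve with endpoints on $\partial Q_v$. For every elder $w$ of $v$, the set $\Gamma_v\setminus w$ is connected or empty.
\item[(C4)] If $w$ is an elder of $v$, then $\Gamma_v\cap\Gamma_w$ consists of at most two points, and these are regular. No regular point is on three fronts.
\end{enumerate}
We use two consequences repeatedly. By (C2), a piece that is senior to $v$ and contains a point of $\inter Q_v$ is an elder of $v$. By (C1), a piece that spans $Q$ contains all points of $Q$ near its top-right corner. In particular, pieces that span a common square intersect.

\begin{lemma}\label{lem:pieces}
Any $n$ squares, or any $n$ disks, can be cut into $O(n)$ possibly overlapping pieces that form at most eight corner systems, each in its own coordinates. Each piece is a subset of one object, its \emph{owner}, and each interior point of an object lies in one of its pieces.
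\end{lemma}
\begin{proof}
Order the pieces by the sizes of their owners, with larger ones senior and ties broken arbitrarily. In both constructions (C2) is immediate. Property (C4) follows from general position, since a piece and its elder have different owners.

Intersect a square of side $t$ with each dyadic square $Q$ that meets it and has side in $(t/4,t/2]$. Each intersection is a rectangle that contains a corner of $Q$. Choose such a corner, and reflect the axes to make it the top-right one. This gives four systems that satisfy (C1). A front consists of a vertical segment, a horizontal segment, or both, joined at the bottom-left corner of the piece. Hence (C3) follows from (C1) for the elder.

For disks we rotate the axes by the eight multiples of $45^\circ$. Let $D$ have center $c$ and radius $r$. Consider the dyadic squares $Q$ of side in $(r/16,r/8]$ that meet $\inter D$. We take $D\cap Q$ as a piece if $Q\subseteq D$, or if $c$ is strictly above and to the right of all of $Q$. Then (C1) holds, and each nonempty front is a circular arc of less than $60^\circ$ that is monotone in both coordinates.

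Let $z\in\inter D$. If $|zc|\le r/2$, then a square containing $z$ lies in $D$. Otherwise, in one of the rotations both coordinates of $c-z$ are at least $(r/2)\sin22.5^\circ>r/8$. Thus $z$ lies in a piece of $D$.

Suppose that $\Gamma_v\setminus w$ is disconnected for an elder $w$ of $v$. Let the owners have centers $c_v,c_w$ and radii $r_v\le r_w$. Then $w\ne Q_w$, and the point $y$ of the smaller circle that is closest to $c_w$ lies on $\Gamma_v$. The center $c_w$ is on the ray from $c_v$ through $y$. Both centers are above and to the right of $y$, so $c_w$ is on the segment $c_vy$. Every point of the smaller circle within $60^\circ$ of $y$ is therefore within distance $r_v$ of $c_w$. This gives $\Gamma_v\subseteq w$, a contradiction.
\end{proof}

For the rest of this section fix a corner system with at most $n$ pieces. For a set $F$ of pieces, an \emph{$F$-elder} is an elder that belongs to $F$. A \emph{witness} for a piece $v$ and its elder $w$ is a point of $v\cap w\cap\inter Q_v$. The witness is \emph{$F$-free} if it lies in no $F$-elder of $v$ other than $w$.

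Orient each front. By (C3), an elder of $v$ meets $\Gamma_v$ in an initial portion and a final portion, either of which may be empty. By (C1), the intersections of the elders with one side of $Q_v$ are nested. Among the $F$-elders of $v$, choose one with the longest initial portion, one with the longest final portion, and one with the largest intersection with each side. We call these at most six pieces \emph{extreme}. They have the following property.
\begin{equation}\label{eq:extreme}
\text{A point of $\partial v$ that lies in an $F$-elder of $v$ lies in an extreme one.}
\end{equation}

\begin{lemma}\label{lem:linear}
At most $30|F|$ pairs of pieces of $F$ have an $F$-free witness.
\end{lemma}
\begin{proof}
Let $z$ be an $F$-free witness for $v\in F$ and its elder $w\in F$. There are at most $6|F|$ pairs in which $w$ is extreme, so assume that it is not.

Move from $z$ in direction $(-1,-1)$ until reaching $\partial v$ or $\Gamma_w$. By (C1) we meet no other $F$-elder of $v$. By \eqref{eq:extreme} we therefore stop on $\Gamma_w$, in the interior of $v$. Now follow $\Gamma_w$ until it first reaches $\partial v$. By \eqref{eq:extreme} the point reached lies in another $F$-elder of $v$. Let $y$ be the first point on the way that lies in an $F$-elder $w'\ne w$ of $v$.

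The point $y$ is on the front of every $F$-elder of $v$ that contains it. By (C4), $y$ is regular, and $w,w'$ are the only such elders. Hence $v$ is the third most senior piece of $F$ that contains $y$. A given point $y$ thus arises from at most two pairs.

Apply \eqref{eq:extreme} at $y$ to the junior of $w,w'$. It shows that the senior one is an extreme $F$-elder of the junior one. There are at most $6|F|$ such pairs, and so at most $12|F|$ points $y$. The total is at most $6|F|+2\cdot12|F|$.
\end{proof}

The \emph{$F$-guards} of a piece $v$ are its extreme $F$-elders, together with all $F$-elders that have an $F$-free witness with $v$.

\begin{lemma}\label{lem:guard}
Let $v$ have an $F$-elder, and let $z\in v$ be a regular point on no front.
\begin{enumerate}
\item If $z$ lies in an $F$-elder of $v$, then $z$ lies in an $F$-guard of $v$.
\item Otherwise, some point $z'\ge z$ of $\inter Q_v$ lies in an $F$-guard of $v$ and in no other $F$-elder of $v$.
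\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we move from $z$ along a segment that avoids the finitely many points common to the fronts of two elders of $v$.

For statement 1, move down and to the left until reaching $\partial v$. If the endpoint lies in an $F$-elder, then it lies in an extreme one. If not, the last point of the segment in the union of the $F$-elders lies in exactly one of them, and is an $F$-free witness. In both cases a guard contains a point of the segment. By (C1) it contains $z$.

For statement 2, move to a point of $\inter Q_v$ near the top-right corner. Let $z'$ be the first point in an $F$-elder. This elder is unique, and $z'\in v$ by (C1), so the elder is a guard.
\end{proof}

The next lemma is the Clarkson--Shor argument~\cite{CS} in our setting.

\begin{lemma}\label{lem:sample}
Let $F$ contain each piece $v$ independently with probability $\pi_v$. Let $\varphi(v,w)$ be the probability that $v$ and its elder $w$ have an $F$-free witness. Then
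\[\sum_{(v,w)}\pi_v\pi_w\varphi(v,w)\le30\sum_v\pi_v .\]
\end{lemma}
\begin{proof}
The existence of an $F$-free witness does not depend on whether $v$ or $w$ belongs to $F$. Take expectations in Lemma~\ref{lem:linear}.
\end{proof}

Give each piece an independent random integer \emph{level}, which is at least $q$ with probability $\rho_q=2^{2-q}$ for each $q\ge2$. Let $R_q$ be the set of pieces of level at least $q$; thus $R_2$ contains all pieces. Let $X_q$ be the set of all unordered pairs of pieces that have an $R_q$-free witness. Lemma~\ref{lem:sample} gives $\mathbb E|X_q|\le30n/\rho_q$. Whether a pair belongs to $X_q$ depends only on the levels of the other pieces, and so we obtain the following.

\begin{corollary}\label{cor:count}
Let $Y,Y'$ be random sets of pieces. Suppose that membership of a piece depends only on its own level and its own independent coins, and has probability at most $y$ and $y'$, respectively. Then the expected number of pairs in $X_q$ with one member in $Y$ and the other in $Y'$ is at most $60yy'n/\rho_q$.
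\end{corollary}

\section{Hop Spanner Construction for Squares}
This section proves the following theorem.

\begin{theorem}\label{thm:squares}
Any $n$ squares, and any $n$ fat rectangles, have a $3$-hop spanner of size $O(n\alpha(n))$.
\end{theorem}

The main step is a statement about points and pieces.

\begin{lemma}\label{lem:points}
Consider a corner system with at most $n$ pieces, and at most $n$ regular points that lie on no front. There is a graph $H$ with $O(n\alpha(n))$ edges, each joining two intersecting pieces or a point and a piece that contains it, in which every point is within three hops of every piece that contains it.
\end{lemma}

To deduce the theorem, observe that if two squares intersect, then the larger contains a corner of the smaller. Move each corner slightly into its own square, which becomes its owner. Apply Lemma~\ref{lem:points} to these $4n$ points and each system of Lemma~\ref{lem:pieces}. Replace all points and pieces by their owners and delete loops. The result is a $3$-hop spanner. A fat rectangle is a union of $O(1)$ squares, so the same replacement proves the claim for fat rectangles.

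\subsection{Computation of $H$}
Assume $n\ge4$ and put $k=\alpha(n)$. The \emph{block} of \emph{rank} $r$ and \emph{base} $p$ is the interval of levels $[p,A_r(p))$. A block of rank $0$ is a single level. By the definition of $A_r$, a block of rank $r\ge1$ and base $p$ splits into $p$ consecutive blocks of rank $r-1$, its \emph{children}. We use only the \emph{root} block $[2,A_k(2))$ and its descendants. Blocks of equal rank are disjoint.

Ignore the points that lie in no piece. For any other point $z$, let $i(z)$ be the highest level of a piece containing $z$. For $q\le i(z)$, let $\lead_q(z)$ be the most senior piece of $R_q$ containing $z$. For a piece $v$ that has elders, let $j(v)$ be the highest level of an elder of $v$.

Let $\gamma$ be a block of base $c$ whose parent has base $p$. Put $V_\gamma=\{v:j(v)\in\gamma\}$. Let $T_\gamma$ contain each piece with probability $\sigma_\gamma=\min\{1,p^3\rho_c\}$, using fresh independent coins, and set
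\[F_\gamma=R_c\cup(T_\gamma\cap V_\gamma).\]
The graph $H$ has the following edges.
\begin{enumerate}
\item For each point $z$ and each block that contains $i(z)$, join $z$ to $\lead_q(z)$, where $q$ is the base of the block.
\item For each non-root block $\gamma$, join every $v\in V_\gamma$ to its $F_\gamma$-guards.
\item For each non-root block $\gamma$, with $c$ and $p$ as above, join pieces $a$ and $b$ whenever $b\in F_\gamma$ and one of the following holds:
\begin{enumerate}
\item $a\in R_p$ and $\{a,b\}\in X_c$;
\item $a\in R_{c'}$ and $\{a,b\}\in X_{c'}$, where $c'$ is the base of a sibling of $\gamma$;
\item $a\in R_c$ and $\{a,b\}\in X_{c+1}$.
\end{enumerate}
\end{enumerate}
All these edges are of the types allowed in Lemma~\ref{lem:points}.

\subsection{Correctness Proof}
With probability at least $1-n2^{1-n}\ge1/2$, all levels lie in the root block. Assume this event, and let $z\in v$. If no elder of $v$ contains $z$, then $v=\lead_2(z)$ and step 1 joins $z$ to $v$.

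Otherwise let $\ell$ be the highest level of an elder of $v$ that contains $z$. Write $i=i(z)$ and $j=j(v)$, and note that $\ell\le\min\{i,j\}$. Let $\beta$ be the smallest block containing $\ell$, $i$, and $j$, and let $p$ be its base. In each case below we find a walk $z,a,b,v$ in $H$, in which consecutive vertices may coincide.

\medskip\noindent\textbf{Case (1): $\beta$ is a single level.} Let $a=\lead_\ell(z)$. An $R_\ell$-elder of $v$ contains $z$, so Lemma~\ref{lem:guard} gives an $F_\beta$-guard $b$ of $v$ that contains $z$. No piece of $R_{\ell+1}$ contains $z$. Thus $a=b$, or step 3(c) joins them.

\medskip\noindent\textbf{Case (2): $j$ and $\ell$ lie in different children of $\beta$.} Let $\gamma$ be the child containing $j$ and let $c$ be its base, so that $p\le\ell<c\le j$. Let $a=\lead_p(z)$. Since $p\le\ell$, the piece $a$ is an elder of $v$.

The piece $v$ has an $R_c$-elder, but none that contains $z$. Whichever statement of Lemma~\ref{lem:guard} applies, we get an $F_\gamma$-guard $b$ of $v$ and a point $z'\ge z$ of $b\cap\inter Q_v$ that lies in no $R_c$-elder of $v$ other than $b$. (For statement 1 take $z'=z$.) By (C1), $z'\in a$. Both $a$ and $b$ are senior to $v$. Hence $a=b$, or $z'$ is an $R_c$-free witness for them and step 3(a) joins them.

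\medskip\noindent\textbf{Case (3): $j$ and $\ell$ lie in the same child $\gamma$ of $\beta$.} Then $i$ lies in a later child, say of base $c'$. Let $a=\lead_{c'}(z)$. Since $\ell\in\gamma$, Lemma~\ref{lem:guard} gives an $F_\gamma$-guard $b$ of $v$ that contains $z$. Since $\ell<c'$, the piece $a$ is not senior to $v$, so $b$ is an elder of $a$. By the choice of $a$, the point $z$ is an $R_{c'}$-free witness for them. Step 3(b) joins them.

\medskip
In all three cases, step 1 supplies the edge $(z,a)$ and step 2 supplies $(b,v)$.

\subsection{Number of Edges}
Step 1 adds at most $(k+1)n$ edges.

For step 2, fix $\gamma$, condition on all levels, and write $\sigma=\sigma_\gamma$. Apply Lemma~\ref{lem:sample} to $F_\gamma$. Every $v\in V_\gamma$ has $\pi_v\ge\sigma$. The expected number of guards, summed over $V_\gamma$, is therefore at most
\[6|V_\gamma|+\sum_{v\in V_\gamma}\sum_w\pi_w\varphi(v,w)\le6|V_\gamma|+\frac{30(|R_c|+\sigma|V_\gamma|)}{\sigma}=36|V_\gamma|+\frac{30|R_c|}{\sigma}.\]
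Moreover, $\mathbb E|R_c|/\sigma\le(p^{-3}+\rho_p)n$.

For step 3, note that $F_\gamma\subseteq R_c\cup T_\gamma$, and that a piece belongs to the latter set with probability at most $2p^3\rho_c$. By Corollary~\ref{cor:count}, rules (a) and (c), and rule (b) for one sibling, each add $O(p^3\rho_pn)$ edges in expectation.

Now sum over the non-root blocks of one rank. Their sets $V_\gamma$ are disjoint, their parents have distinct bases, and a parent of base $p$ has $p$ children. The expected number of edges from steps 2 and 3 for this rank is
\[O\Bigl(n+n\sum_{p\ge2}\bigl(p^{-2}+p^52^{-p}\bigr)\Bigr)=O(n).\]
Thus $H$ has $O(kn)$ edges in expectation. Conditioning on the event of the previous subsection at most doubles this bound. This proves Lemma~\ref{lem:points} and Theorem~\ref{thm:squares}.

\section{Hop Spanner Construction for Disks}
A disk has no bounded set of points that detects all of its larger neighbors, so Lemma~\ref{lem:points} does not apply directly.

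\begin{theorem}\label{thm:disks}
Any $n$ disks have a $3$-hop spanner of size $O(n\log\log n)$.
\end{theorem}

Fix one of the eight systems of Lemma~\ref{lem:pieces}. A \emph{query} is a nonempty set $u=D\cap\inter Q_u$, where $D$ is an input disk of radius $r$, called its owner, and $Q_u$ is a dyadic square of side in $(r/16,r/8]$. Queries are convex, and there are $O(n)$ of them. Let $S_u$ be the set of pieces that span $Q_u$ and meet $u$.

If two disks intersect, take a common interior point on no grid line. In some system it lies in a piece $v$ of the larger disk and a query $u$ of the smaller disk, and then $v\in S_u$. Hence it suffices to bring every query $u$ within three hops of every piece of $S_u$. We may join $u$ to pieces of $S_u$, and we may join intersecting pieces. From now on $n$ bounds the numbers of pieces and queries.

Put $L=\lceil\log n\rceil$, $p=2+\lceil\log L\rceil$, and $m=2L(L+2)$. The \emph{head} of $S_u$ consists of its $m$ most senior pieces, or all of them if there are fewer. Since $\rho_p>1/(2L)$, a union bound shows that with probability at least $1/2$ both of the following hold: all levels are at most $L+3$, and every head of size $m$ meets $R_p$. We assume this event, which again at most doubles the expected size.

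Join each query $u$ to the most senior piece $a_u$ of $S_u$, if $S_u\ne\emptyset$. Call a piece $v$ and one of its elders a \emph{shallow} pair if they have a witness that lies in at most $2m$ elders of $v$. We treat the pieces $v\in S_u\setminus\{a_u\}$ in three groups.

\subsection{Pieces Outside the Head}
Join each query to the most senior piece of $S_u\cap R_p$, if there is one. Join each piece that has elders to an elder of highest level. For each $j\le L+3$, add the pairs of $X_{j+1}$ with one member in $R_p$ and the other in $R_j$. By Corollary~\ref{cor:count}, the expected total is $O(n+L\rho_pn)=O(n)$.

Suppose that $v$ is outside the head of $S_u$. The piece $a$ just chosen for $u$ is an elder of $v$. Let $b$ be the elder chosen for $v$, and let $j$ be its level. If $a\ne b$, then a point near the top-right corner of $Q_v$ is an $R_{j+1}$-free witness for $a$ and $b$. Thus we have the walk $u,a,b,v$.

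\subsection{Shallow Pairs}
Lemma~\ref{lem:sample}, with all probabilities equal to $1/(2m)$, shows that there are $O(mn)$ shallow pairs, because each has $\varphi\ge1/e$. For each shallow pair fix a witness as in the definition. Put $q=2+\lceil2\log m\rceil$. If one of the at most $2m$ elders containing the witness has level at least $q$, join the pair directly. This has probability at most $2/m$, and so adds $O(n)$ edges in expectation. For each $t<q$, also add all pairs of $X_{t+1}$ that have a member in $R_t$. By Corollary~\ref{cor:count}, this adds $O(nq)=O(n\log\log n)$ edges in expectation.

Suppose that $v$ and $a_u$ form a shallow pair that was not joined directly. Among the elders of $v$ containing the fixed witness, let $b$ have the highest level $t<q$. The same witness shows that $\{b,v\}\in X_{t+1}$, and that $\{a_u,b\}\in X_{t+1}$ unless $a_u=b$. Thus we have the walk $u,a_u,b,v$.

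\subsection{The Remaining Pairs}
Consider the nonempty initial portions of $\Gamma_v$ covered by the elders of $v$. If there are at least $m$ of them, \emph{mark} the point where the $m$th longest one ends. Symmetrically, mark the point where the $m$th longest final portion begins. Discard marks on $\partial Q_v$. Each piece has at most two marks.

\begin{lemma}\label{lem:mark}
Let $v\ne a_u$ be in the head of $S_u$. If $v$ and $a_u$ do not form a shallow pair, then $v$ has a mark in $\inter Q_u$.
\end{lemma}
\begin{proof}
An elder of $v$ that meets $u$ belongs to $S_u$. Thus every point of $u$ lies in fewer than $m$ elders of $v$. Take $z\in u\cap a_u$. Since the pair is not shallow, $z\notin v$.

The segment from $z$ to a point of $u\cap v$ meets $\Gamma_v$ at a point $y\in u$. The segment from $z$ to the top-right corner of $Q_u$ meets $\Gamma_v$ at a point $y'\in a_u\cap\inter Q_u$. This point is a witness, so it lies in more than $2m$ elders of $v$. By symmetry, assume that at least $m$ initial portions contain $y'$. Fewer than $m$ contain $y$, so a mark lies on $\Gamma_v$ between $y'$ and $y$. Since $\Gamma_v$ is monotone, this mark is in $\inter Q_u$.
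\end{proof}

If a dyadic square $Q$ has $\mu\ge1$ marks in its interior, counted with multiplicity, put $\cl(Q)=\lfloor\log\mu\rfloor\le L+1$. For each square that is spanned by some piece, choose one such piece as its \emph{hub}. Let $s\in\inter Q_u$ be the mark of $v$ from Lemma~\ref{lem:mark}. Since $Q_u\subseteq Q_v$, there are two cases.

\medskip\noindent\textbf{Case (1): $\cl(Q_u)<\cl(Q_v)$.} For every power of two $d\le L+1$ we add the following edges, whenever the square in question exists and is spanned by the piece being joined.
\begin{itemize}
\item For each mark of a piece $w$, let $g$ be the largest multiple of $d$ that is at most $\cl(Q_w)$. Join $w$ to the hub of the smallest square of class at least $g$ that has the mark in its interior.
\item For each query $u'$ whose square has a class, let $g$ be the smallest multiple of $d$ that exceeds this class. Join $a_{u'}$ to the hub of the smallest square of class at least $g$ that contains $Q_{u'}$.
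\end{itemize}
These are $O(n\log L)$ edges.

Let $d$ be the largest power of two that has a multiple $g$ in $(\cl(Q_u),\cl(Q_v)]$. This multiple is unique. For this $d$, the rules for $s$ and for $u$ therefore select the same square $Q$, and $Q_u\subset Q\subseteq Q_v$. Both $v$ and $a_u$ span $Q$. Hence $u$ reaches $v$ through $a_u$ and the hub of $Q$.

\medskip\noindent\textbf{Case (2): $\cl(Q_u)=\cl(Q_v)$.} At most one of the four quadrants of a square has the same class as the square. The squares of one class therefore form disjoint chains under inclusion. To each mark of a piece $w$, assign the set of query squares that lie in $Q_w$, have the class of $Q_w$, and contain the mark in their interiors. This set is an interval among the query squares of one chain. If two intervals intersect, then their pieces span a common square, and so they intersect too.

Every interval graph on $N$ vertices has a $2$-hop spanner with at most $2N$ edges~\cite{CT}. Apply this to the nonempty intervals and add the corresponding edges between pieces. Also join each query $u'$ to one piece of $S_{u'}$ that has an interval containing $Q_{u'}$, if there is one. These are $O(n)$ edges. The interval of $s$ contains $Q_u$, so $u$ is joined to a piece within two hops of $v$.

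\medskip
All three groups are now covered with $O(n\log\log n)$ edges. This proves Theorem~\ref{thm:disks}.

\section{The Lower Bound}
\begin{theorem}\label{thm:lower}
For all large $n$ there are $n$ disks, and $n$ squares, for which every $3$-hop spanner has $\Omega(n\alpha(n))$ edges.
\end{theorem}

\subsection{A Graph of Squares and Disks}
Fix $h$, put $N=2^h$, and call the integers $0,\dots,N-1$ \emph{leaves}. A \emph{$d$-group} is a maximal set of leaves with the same value of $\lfloor x/2^d\rfloor$. Let $\delta(x,y)$ be the least $d$ for which $x$ and $y$ are in the same $d$-group. This is an ultrametric. In particular, if $\delta(x,y)<\delta(x,z)$, then $\delta(y,z)=\delta(x,z)$.

Let $G_h$ have a vertex $(x,i)$ for each leaf $x$ and each \emph{height} $i\in\{0,\dots,h\}$. Distinct vertices $(x,i)$ and $(y,j)$ are adjacent if and only if $\delta(x,y)\le\min\{i,j\}$.

\begin{lemma}\label{lem:realize}
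$G_h$ is an intersection graph of squares and an intersection graph of disks.
\end{lemma}
\begin{proof}
Write $x=\sum_{d=1}^hx_d2^{d-1}$ in binary and put $\xi_x=\sum_dx_d4^d$. Represent $(x,i)$ by the square with bottom-left corner $(\xi_x,-\xi_x)$ and side $2\cdot4^i$. Two such squares intersect exactly when $|\xi_x-\xi_y|$ is at most the smaller side. If $\delta(x,y)=d\ge1$, then $\frac23 4^d<|\xi_x-\xi_y|<\frac43 4^d$. This gives the required adjacencies.

For disks, put $M=8N$, and define the unit vectors
\[\nu_x=\Bigl(\cos\frac xN,\ \sin\frac xN\Bigr),\qquad \tau_x=\Bigl(-\sin\frac{2x+1}{2N},\ \cos\frac{2x+1}{2N}\Bigr).\]
Let $o_0$ be the origin and $o_{x+1}=o_x+M^{2\delta(x,x+1)-1}\tau_x$. Represent $(x,i)$ by the disk of radius $M^{2i}$ centered at $o_x+M^{2i}\nu_x$. The disks of leaf $x$ are nested, contain $o_x$, and lie in the half-plane $P_x=\{z:\langle z-o_x,\nu_x\rangle\ge0\}$.

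Let $\delta(x,y)=d\ge1$. Every step between $o_x$ and $o_y$ has length at most $M^{2d-1}$, and one has exactly this length. Since $|\nu_x-\nu_y|<1$, the centers for $(x,d)$ and $(y,d)$ are at distance less than $NM^{2d-1}+M^{2d}<2M^{2d}$. These two disks intersect, and so do all larger disks of the two leaves.

The product $\langle\tau_e,\nu_x\rangle$ is negative for $e\ge x$ and positive for $e<x$, and its absolute value exceeds $1/(4N)$. Thus the distance from $o_y$ to $P_x$ exceeds $M^{2d-1}/(4N)=2M^{2d-2}$. For $j<d$, the disk of $(y,j)$ therefore misses $P_x$, and so it misses every disk of leaf $x$.
\end{proof}

\subsection{Choice of an Induced Subgraph}
A \emph{band} is an interval of heights with a rank and a base. A band of rank $0$ and base $p$ is $(p,p+1]$. A band of rank $r\ge1$ and base $p$ begins with its \emph{test range} $(p,t]$, where $t=p+8^p$. This range is followed by $2^t$ consecutive \emph{sub-bands} of rank $r-1$, numbered from $0$. The first has base $t$, and the base of each later one is the last height of its predecessor. Test ranges of different bands are disjoint.

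Fix $k\ge2$. Take a root band of rank $k$ and base $k$, and let $h$ be its last height. Every leaf \emph{belongs} to the root. If $x$ belongs to a band with test range $(p,t]$, then it also belongs to the sub-band numbered $x\bmod2^t$. Hence:
\begin{equation}\label{eq:unique}
\text{Each sub-band of this band has at most one leaf in any $t$-group.}
\end{equation}

Let $G$ be the subgraph of $G_h$ induced by the following vertices.
\begin{itemize}
\item For each leaf $x$, the vertex $v_x=(x,j_x)$, where $j_x$ is the only height in the band of rank $0$ to which $x$ belongs.
\item For each height $i$ in a test range and each $i$-group $g$, the \emph{tester} $(\min g,i)$.
\end{itemize}
No $v_x$ is a tester, and $G$ has at most $2N$ vertices.

\subsection{Analysis of the Number of Edges}
\begin{lemma}\label{lem:lower}
Every $3$-hop spanner $H$ of $G$ has at least $(k-1)N/16$ edges.
\end{lemma}
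\begin{proof}
We may assume that $H$ has at most $kN$ edges. When $\delta$ is applied to a vertex, it refers to the leaf of that vertex.

Let $\beta$ be a band of positive rank and base $p$. By averaging, its test range contains a height $i_\beta$ whose testers have total degree at most $2kN/8^p$ in $H$. Call their neighbors in $H$ the \emph{agents} of $\beta$. A leaf $x$ is \emph{spoiled} if $\delta(a,x)\le p$ for an agent $a$ of some band of base $p$. Bands of positive rank have distinct bases, so the number of spoiled leaves is at most
\[\sum_{p\ge k}\frac{2kN}{8^p}\,2^p\le\frac N2 .\]

Let $x$ be an unspoiled leaf, and let $\beta_0\supset\dots\supset\beta_k$ be the bands to which it belongs. Denote their bases by $p_s$ and, for $s<k$, their test ranges by $(p_s,t_s]$. Then
\[p_0<t_0\le p_1<t_1\le\dots\le p_k<j_x .\]
For each $s\in\{1,\dots,k-1\}$ we charge the pair $(x,s)$ to an oriented edge of $H$.

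Let $u$ be the tester of height $i_{\beta_s}$ whose group contains $x$. It is adjacent to $v_x$ in $G$. Thus $H$ has a walk $u,a,b,v_x$ whose first step is an edge and whose other steps may be stationary. The vertex $a$ is an agent of $\beta_s$. Since $x$ is unspoiled and $a$ is adjacent to $u$,
\[p_s<\delta(a,x)\le t_s .\]
Put $d=\delta(b,x)$, and note that $d\le j_x$.

\medskip\noindent\textbf{Case (1): $d\le t_{s-1}$.} Then $\delta(a,b)=\delta(a,x)$ lies in the test range of $\beta_s$. In particular $a\ne b$, and we charge $(a,b)$. This edge determines $\beta_s$. It also determines $x$, which by \eqref{eq:unique} is the only leaf of $\beta_s$ in the $t_{s-1}$-group of $b$. Each oriented edge receives at most one such charge.

\medskip\noindent\textbf{Case (2): $t_{s-1}<d\le p_{s+1}$.} Then $b\ne v_x$, and we charge $(b,v_x)$. This edge determines $x$ and $d$. The height $d$ lies in at most two of the intervals $(t_{s-1},p_{s+1}]$ of $x$. Each oriented edge receives at most two such charges.

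\medskip\noindent\textbf{Case (3): $d>p_{s+1}$.} Then $\delta(a,b)=d$ lies in $\beta_{s+1}$, and we charge $(a,b)$. For a fixed $s$, this edge determines $\beta_{s+1}$. It then determines $x$, which is the only leaf of $\beta_{s+1}$ in the $t_s$-group of $a$.

Suppose that $(a,b)$ also receives a charge of this type from a pair $(x',s')$ with $s'>s$. Let $\beta'$ be the band of $x'$ with index $s'$. Both $\beta'$ and $\beta_{s+1}$ contain $d$, so $\beta'\subseteq\beta_{s+1}$. The base of $\beta'$ is thus at least $t_s\ge\delta(a,x)$. Since $a$ is an agent of $\beta'$, the leaf $x$ is spoiled, a contradiction. Each oriented edge therefore receives at most one such charge.

\medskip
There are at least $(k-1)N/2$ charges, and each edge of $H$ receives at most eight.
\end{proof}

It remains to bound $N$. Let $B_r(p)$ be the last height of a band of rank $r$ and base $p\ge2$. We claim that $B_r\le A_{2r+3}$. This is clear for $r=0$. Assume that $B_{r-1}\le A_q$, where $q=2r+1$. With $t=p+8^p$ we have $2^t\le A_4(p)\le A_{q+1}(p)$, and hence
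\[B_r(p)=B_{r-1}^{(2^t)}(t)\le A_{q+1}(2^t)\le A_{q+1}^{(2)}(p)\le A_{q+2}(p).\]
This proves the claim. Now put $q=2k+3$ and $y=A_q(2)\ge k$. Then $h=B_k(k)\le A_q(y)$, and
\[2N\le A_2(h)\le A_q^{(2)}(y)\le A_{q+1}(y)\le A_{q+2}(2)=A_{2k+5}(2).\]

Given a large $n$, take the largest $k$ with $2k+5<\alpha(n)$. Then $2N\le n$. Use Lemma~\ref{lem:realize} to place $\lfloor n/(2N)\rfloor$ copies of $G$ far apart, and add isolated objects to reach $n$ in total. By Lemma~\ref{lem:lower}, every $3$-hop spanner has at least $(k-1)n/64=\Omega(n\alpha(n))$ edges. This proves Theorem~\ref{thm:lower}.

\medskip\noindent\textbf{Further Improvement for Disks:} Lemma~\ref{lem:points} also holds for pieces of disks. Hence $O(n\alpha(n))$ edges serve all pairs in which one disk contains the center of the other, or any of $O(1)$ prescribed points of the other. We do not know whether the remaining pairs can be served within the same bound.

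\end{document}
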